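\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Chords of the Desarguesian ovoids]{Chords and hyperplane sections of the\\ Desarguesian ovoids in $Q^+(7,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The group $\PGL(2,q^3)$ acts on $\PG(7,q)$ with an orbit $O$ of size $q^3+1$, which is Kantor's Desarguesian ovoid when $q$ is even. Feng, Kiermaier, Lin, and Schmidt proved that there are exactly four orbits on points, and they found the sizes of these orbits and the corresponding hyperplane sections of $O$. We give a short proof of their theorem, uniform in $q$. The points outside $O$ are partitioned by the tangent solids, the real chords, and the imaginary chords of $O$, and each of these three families gives one orbit. We also recover the weight distribution and the length-optimality of the associated $[q^3+1,8,q^3-q^2-q]_q$ code.
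\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power. A set of $n$ points spanning $\PG(k-1,q)$ gives an $[n,k]_q$ \emph{code}, that is, a $k$-dimensional subspace of $\F_q^n$, by using the points as the columns of a generator matrix. We call it an $[n,k,d]_q$ code if all its nonzero words have Hamming weight at least $d$. The zero coordinates of a nonzero word correspond to the points of the set in a hyperplane. Finding the \emph{weight distribution} of the code therefore amounts to finding the sizes of the hyperplane sections of the set.

Kantor~\cite{Kantor} obtained the \emph{Desarguesian ovoid} of $Q^+(7,q)$, for even $q$, as an orbit $O$ of $\PGL(2,q^3)$ on $\PG(7,q)$, and he observed that the remaining singular points form one further orbit. For odd $q$, the same construction gives a complete partial ovoid of $W(7,q)$; see~\cite{Pepe}. The hyperplane sections of Kantor's unitary ovoids were studied by Cooperstein~\cite{Cooperstein}. Those of $O$ were determined for all $q$ by Feng, Kiermaier, Lin, and Schmidt~\cite[Thm.~3.1]{FKLS}, together with the four orbits of $\PGL(2,q^3)$ on $\PG(7,q)$. Their theorem was recently applied by Pavese~\cite{Pavese}. The proof in~\cite{FKLS}, which is the only one we know, computes three point stabilizers by solving systems of polynomial equations. Most of the work goes into the fourth orbit, which needs a variance argument, a study of two auxiliary points, and an elimination in four cases.

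In this paper we prove the same theorem without these computations. The idea is to treat $O$ like a twisted cubic. It is classical that every point of $\PG(3,q)$ off a twisted cubic lies on exactly one tangent, real chord, or imaginary chord~\cite[Ch.~21]{Hirschfeld}. We show that the same is true for $O$, with solids in place of the tangent lines. The difficult fourth orbit then consists of the points on imaginary chords. Transitivity on it is just the transitivity of $\GL(2,q^3)$ on the bases of $\F_{q^6}$ over $\F_{q^3}$.

The tools are known ones. The tensor description of $O$ is standard, and Lemma~\ref{lem:four}, with its proof, is adapted from Giuzzi and Pepe~\cite[Thm.~2.1, Cor.~2.2]{GP}, who credit the argument to Kantor. Gan and Savin~\cite{GS} classify the generic orbits on the same module, over fields of characteristic other than $2$ and $3$, by twisted composition algebras. The quadratic algebra that they attach to an orbit corresponds to our distinction between real and imaginary chords. Pavese~\cite{Pavese} uses $\F_{q^6}$ to describe a section of size $q^2-q+1$ explicitly. Our proof does not depend on any of these results. Apart from linear algebra, it uses only the surjectivity of the norm and the trace of finite fields.

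Section~\ref{sec:module} sets up the module, and Section~\ref{sec:sections} contains the proof. Sections~\ref{sec:code} and~\ref{sec:dual} give the consequences for the code of $O$ and for its dual.

\section{The $8$-dimensional $\PGL(2,q^3)$-module $V$}\label{sec:module}

For $t\in\F_{q^6}$ write
\[
\bar t=t^{q^3},\qquad t^\sigma=t^{q^4},\qquad \N(t)=t\,t^\sigma t^{\sigma^2}.
\]
We apply both automorphisms to vectors and matrices entrywise. The map $\sigma$ fixes $\F_{q^2}$ and acts on $\F_{q^3}$ as $t\mapsto t^q$. Hence $\N$ is the norm from $\F_{q^6}$ onto $\F_{q^2}$, and it restricts to the norm from $\F_{q^3}$ onto $\F_q$. Let $\Tr$ be the trace from $\F_{q^3}$ onto $\F_q$.

As in~\cite{FKLS}, we consider the $\F_q$-space $V=\F_q\times\F_{q^3}\times\F_{q^3}\times\F_q$, the nondegenerate alternating form
\begin{equation}\label{eq:A}
A\big((x,y,z,w),(x',y',z',w')\big)=xw'-wx'+\Tr(zy'-yz'),
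\end{equation}
and the set $O\subset\PG(V)$ consisting of the points
\[
P(t)=\langle(1,t,t^{q+q^2},\N(t))\rangle\quad(t\in\F_{q^3}),\qquad P(\infty)=\langle(0,0,0,1)\rangle.
\]

The group action is most easily written with tensors. Let $U=\F_{q^6}^2$, with basis $e_0=(0,1)^\top$ and $e_1=(1,0)^\top$, and let $[\,\cdot\,,\cdot\,]$ be the alternating form on $U$ with $[e_0,e_1]=1$. In $U\otimes U\otimes U$, put $e_{ijk}=e_i\otimes e_j\otimes e_k$ and identify $(x,y,z,w)\in V$ with
\[
xe_{000}+(ye_{100}+y^qe_{010}+y^{q^2}e_{001})+(ze_{011}+z^qe_{101}+z^{q^2}e_{110})+we_{111}.
\]
Thus $V$ is the set of tensors that have coordinates in $\F_{q^3}$ and are fixed by the semilinear map $\tau:u_1\otimes u_2\otimes u_3\mapsto u_3^\sigma\otimes u_1^\sigma\otimes u_2^\sigma$. The form~\eqref{eq:A} is the restriction to $V$ of the bilinear form
\[
A(u_1\otimes u_2\otimes u_3,\,u_1'\otimes u_2'\otimes u_3')=[u_1,u_1']\,[u_2,u_2']\,[u_3,u_3'].
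\]
A matrix $g\in\GL(2,q^3)$ acts as $g\otimes g^\sigma\otimes g^{\sigma^2}$. This map commutes with $\tau$, so it preserves $V$, and it multiplies $A$ by $\N(\det g)$. Scalar matrices act as scalars. We obtain an action of $G=\PGL(2,q^3)$ on $\PG(V)$, which is the one given in coordinates in~\cite[Sec.~2]{FKLS}.

For $u\in U$, define the $\tau$-fixed tensor
\[
p(u)=u\otimes u^\sigma\otimes u^{\sigma^2}.
\]
For $g\in\GL(2,q^3)$, $c\in\F_{q^6}$, and $r,u\in U$, the definitions give
\begin{equation}\label{eq:p}
g\,p(u)=p(gu),\qquad p(cu)=\N(c)\,p(u),\qquad A(p(r),p(u))=\N([r,u]).
\end{equation}
We have $P(t)=\langle p(e_0+te_1)\rangle$ and $P(\infty)=\langle p(e_1)\rangle$. Hence $\langle r\rangle\mapsto\langle p(r)\rangle$ is a $G$-equivariant bijection from $\PG(1,q^3)$ to $O$. In particular, $G$ is $2$-transitive on $O$.

\section{The hyperplane sections of $O$}\label{sec:sections}

The hyperplanes of $\PG(V)$ are the sets $v^\perp=\{\langle v'\rangle:A(v',v)=0\}$ with $\langle v\rangle\in\PG(V)$. Since $G$ preserves $O$ and orthogonality, $|v^\perp\cap O|$ depends only on the orbit of $\langle v\rangle$. Fix $\alpha\in\F_q$ such that $X^2-X-\alpha$ is irreducible over $\F_q$.

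\begin{thm}[{\cite[Thm.~3.1]{FKLS}}]\label{thm:main}
For every prime power $q$, the group $G$ has exactly four orbits on $\PG(V)$, namely $O_1=O$ and the orbits $O_2,O_3,O_4$ in the following table.
\[
\begin{array}{cccc}
\toprule
\text{orbit} & \text{size} & \text{representative $\langle v\rangle$} & |v^\perp\cap O|\\
\midrule
O_1 & q^3+1 & \langle(1,0,0,0)\rangle & 1\\[3pt]
O_2 & q(q^2+q+1)(q^3+1) & \langle(0,0,1,0)\rangle & q^2+1\\[3pt]
O_3 & \frac12q^3(q^3+1)(q-1) & \langle(1,0,0,1)\rangle & q^2+q+1\\[3pt]
O_4 & \frac12q^3(q^3-1)(q+1) & \langle(1,0,\alpha,\alpha)\rangle & q^2-q+1\\
\bottomrule
\end{array}
\]
\end{thm}

Define $O_i$ to be the orbit of the listed representative, so that $O_1=O$. We verify the entries of the table and then check that the sizes add up to $|\PG(V)|$.

The first three entries of the last column come straight from~\eqref{eq:A}. The hyperplanes of the first three representatives contain $P(t)$, for $t\in\F_{q^3}$, precisely when
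\[
\N(t)=0,\qquad \Tr(t)=0,\qquad \N(t)=1,
\]
respectively. These equations have $1$, $q^2$, and $q^2+q+1$ solutions, and only the second hyperplane contains $P(\infty)$.

We begin the count of the orbits with the tangent solids.

\begin{lemma}\label{lem:O2}
We have $|O_2|=q(q^2+q+1)(q^3+1)$.
\end{lemma}

\begin{proof}
The stabilizer of $P(\infty)$ is represented by the matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$. Such a matrix maps $e_0$ to $e_0+be_1$ and $e_1$ to $ae_1$, so it maps $(0,0,1,0)=e_{011}+e_{101}+e_{110}$ to
\[
\N(a)\,\big(0,0,1/a,\Tr(b/a)\big).
\]
The orbit of $\langle(0,0,1,0)\rangle$ under this stabilizer is therefore $T=\{\langle(0,0,z,w)\rangle:z\ne0\}$, which has $q(q^2+q+1)$ points. Hence $gT$ depends only on the point $gP(\infty)$ of $O$, and $O_2$ is the union of these $q^3+1$ sets. The matrix interchanging $e_0$ and $e_1$ maps $T$ to $\{\langle(x,y,0,0)\rangle:y\ne0\}$, which is disjoint from $T$. By $2$-transitivity, the $q^3+1$ sets are pairwise disjoint.
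\end{proof}

The next lemma says that distinct chords meet at most in an endpoint.

\begin{lemma}\label{lem:four}
If $u_1,\dots,u_4\in U$ represent four distinct points of $\PG(1,q^6)$, then $p(u_1),\dots,p(u_4)$ are linearly independent over $\F_{q^6}$. Consequently, a tensor $\lambda p(u)+\mu p(u')$ with $\lambda\mu\ne0$ and $\langle u\rangle\ne\langle u'\rangle$ determines the pair $\{\langle u\rangle,\langle u'\rangle\}$.
\end{lemma}

\begin{proof}
The linear form $A(u_1\otimes u_2^\sigma\otimes u_3^{\sigma^2},\,\cdot\,)$ takes the value $[u_1,u]\,[u_2,u]^\sigma[u_3,u]^{\sigma^2}$ at $p(u)$. So it vanishes at $p(u_1),p(u_2),p(u_3)$ but not at $p(u_4)$, and independence follows by symmetry. Two expressions for one tensor with different pairs would give a nontrivial relation involving at most four points.
\end{proof}

We now count the points on real chords.

\begin{lemma}\label{lem:O3}
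We have $|O_3|=\frac12q^3(q^3+1)(q-1)$.
\end{lemma}

\begin{proof}
Since $(1,0,0,1)=p(e_0)+p(e_1)$, the orbit $O_3$ consists of the points $\langle p(u)+p(u')\rangle$, where $u,u'$ runs through the bases of $\F_{q^3}^2$. By~\eqref{eq:p}, rescaling $u$ and $u'$ produces the $q-1$ points $\langle\lambda p(u)+\mu p(u')\rangle$ with $\lambda,\mu\in\F_q^*$. By Lemma~\ref{lem:four}, the $\binom{q^3+1}{2}$ pairs of points of $\PG(1,q^3)$ give disjoint sets.
\end{proof}

Imaginary chords are counted in the same way.

\begin{lemma}\label{lem:O4}
We have $|O_4|=\frac12q^3(q^3-1)(q+1)$, and $|v^\perp\cap O|=q^2-q+1$ for $\langle v\rangle\in O_4$.
\end{lemma}

\begin{proof}
Call $u\in U$ \emph{imaginary} if its two coordinates form a basis of $\F_{q^6}$ over $\F_{q^3}$. Equivalently, $\langle u\rangle$ is a point of $\PG(1,q^6)$ outside $\PG(1,q^3)$, and then $\langle\bar u\rangle\ne\langle u\rangle$. For imaginary $u$ put
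\[
v(u)=p(u)+p(\bar u).
\]
This nonzero tensor is fixed by $\tau$ and has coordinates in $\F_{q^3}$, so it lies in $V$. The group $\GL(2,q^3)$ is transitive on imaginary vectors, and $g\,v(u)=v(gu)$. Hence the points $\langle v(u)\rangle$ form a single orbit. By~\eqref{eq:p}, rescaling $u$ produces the $q^2-1$ vectors
\begin{equation}\label{eq:chord}
\lambda p(u)+\bar\lambda p(\bar u),\qquad\lambda\in\F_{q^2}^*,
\end{equation}
which make up $q+1$ points of $\PG(V)$. By Lemma~\ref{lem:four}, the $\frac12(q^6-q^3)$ pairs $\{\langle u\rangle,\langle\bar u\rangle\}$ give disjoint sets. So the orbit has the stated size.

To see that this orbit is $O_4$, let $\theta\in\F_{q^2}\setminus\F_q$ satisfy $\theta^2=\theta+\alpha$. Take $u=e_0+\theta e_1$ and $\lambda=\bar\theta/(\bar\theta-\theta)$. The $\F_q$-linear form $\ell(s)=\lambda s+\bar\lambda\bar s$ on $\F_{q^2}$ has $\ell(1)=1$ and $\ell(\theta)=0$. Since $\theta^\sigma=\theta$, the vector~\eqref{eq:chord} equals
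\[
\big(\ell(1),\ell(\theta),\ell(\theta^2),\ell(\theta^3)\big)=(1,0,\alpha,\alpha).
\]

Finally, for $r\in\F_{q^3}^2$ we have
\[
A(p(r),v(u))=\nu+\bar\nu,\qquad\text{where }\nu=\N([r,u]).
\]
The map $r\mapsto[r,u]$ is a bijection from $\F_{q^3}^2$ to $\F_{q^6}$ because $u$ is imaginary. There are $q-1$ elements $\nu\in\F_{q^2}^*$ with $\nu+\bar\nu=0$, and each is the norm of $(q^6-1)/(q^2-1)$ elements. Each point of $O$ arises from $q^3-1$ vectors $r$, so
\[
|v(u)^\perp\cap O|=\frac{(q-1)(q^6-1)}{(q^2-1)(q^3-1)}=q^2-q+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All entries of the table have been verified. The four numbers in its last column are different, so the four orbits are distinct. Moreover,
\[
|O_1|+|O_2|=(q^3+1)\,\frac{q^4-1}{q-1},\qquad |O_3|+|O_4|=q^3(q^4-1)=(q^4-q^3)\,\frac{q^4-1}{q-1}.
\]
The sum is $(q^8-1)/(q-1)=|\PG(V)|$, so there is no further orbit.
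\end{proof}

\section{The linear code of the set $O$}\label{sec:code}

Choose vectors $p_1,\dots,p_{q^3+1}$ representing the points of $O$. The code $C_O$ consists of the words $(A(p_i,v))_i$ with $v\in V$. For $v\ne0$, this word has weight $q^3+1-|v^\perp\cap O|$. Since each point has $q-1$ representatives, Theorem~\ref{thm:main} gives the following.

\begin{corollary}[{\cite[Thm.~4.1]{FKLS}}]
The code $C_O$ is a $[q^3+1,8,q^3-q^2-q]_q$ code, and its nonzero weights are distributed as follows.
\[
\begin{array}{cc}
\toprule
\text{weight} & \text{multiplicity}\\
\midrule
q^3-q^2-q & \frac12q^3(q^3+1)(q-1)^2\\[3pt]
q^3-q^2 & q(q^6-1)\\[3pt]
q^3-q^2+q & \frac12q^3(q^3-1)(q^2-1)\\[3pt]
q^3 & (q^3+1)(q-1)\\
\bottomrule
\end{array}
\]
\end{corollary}

An $[n,k,d]_q$ code is \emph{length-optimal} if there is no $[n-1,k,d]_q$ code. In~\cite[Sec.~4]{FKLS}, the length-optimality of $C_O$ is derived from the linear programming bound, using the Krawtchouk expansion of a quartic polynomial. That argument also covers nonlinear codes. For linear codes, shortening removes one factor of the quartic, and three moments then suffice.

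\begin{thm}[{\cite[Sec.~4]{FKLS}}]
The code $C_O$ is length-optimal for every $q$.
\end{thm}

\begin{proof}
There is no $[8,8,2]_2$ code, so let $q\ge3$. Suppose that a $[q^3,8,d]_q$ code exists, where $d=q^3-q^2-q$. Shortening gives a $[q^3-1,7,d]_q$ code $C$. We may assume that no coordinate vanishes identically on $C$, since replacing such a coordinate by a nonzero linear form lowers no weight.

Put $D=(q-1)(q^3-1)$ and let $\chi$ be a nontrivial additive character of $\F_q$. For $c\in C$ define
\[
Y(c)=\sum_{i}\sum_{\lambda\in\F_q^*}\chi(\lambda c_i)=D-q\wt(c).
\]
The mean $M_j$ of $Y^j$ over $C$ counts the $j$-tuples of pairs $(i,\lambda)$ whose linear forms $c\mapsto\lambda c_i$ add up to zero. Hence $M_1=0$. Counting only the tuples with a single index $i$ gives $M_2\ge D$ and $M_3\ge(q-2)D$.

Let $f(X)=(X-a)(X+b)(X+b-q)$, where $a=q^2-q+1$ and $b=q^2-1$. For $c\ne0$ we have $Y(c)\le D-qd=a$ and $Y(c)\equiv-b\pmod q$, so $f(Y(c))\le0$. The coefficient of $X^2$ in $f$ is $q^2-3$. Averaging $f(Y(c))$ over $C$ therefore gives
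\[
q^{-7}f(D)\ge(q^2+q-5)D-ab(b-q)=2(q-1)(q^4-2q^3-q^2+3).
\]
On the other hand,
\[
f(D)=q^4(q-1)(q^4-q^3-q-1)(q^3-q^2+q-2)<q^7(q-1)^2(q^3-q^2+q-2).
\]
Together these inequalities yield $q^2(q^2-2q-4)+3q+4<0$, which is false for $q\ge3$.
\end{proof}

\section{The dual code $C_O^\perp$}\label{sec:dual}

The words of $C_O^\perp$ are the linear relations among the vectors $p_i$. The following result is in~\cite[Sec.~5]{FKLS}, where the cases $q=2,3$ are also treated. The parameters were found earlier by Betten~\cite{Betten}; see also~\cite{GP}.

\begin{corollary}
For $q\ge4$, the code $C_O^\perp$ has length $q^3+1$, dimension $q^3-7$, and minimum distance $5$, and it is length-optimal.
\end{corollary}

\begin{proof}
Any four of the $p_i$ are independent by Lemma~\ref{lem:four}. The $q+1\ge5$ points $P(t)$ with $t\in\F_q\cup\{\infty\}$ lie in the $4$-dimensional subspace $\F_q^4$ of $V$, so some five of the $p_i$ are dependent. By the sphere packing bound, a $[q^3,q^3-7,5]_q$ code would require $\binom{q^3}{2}(q-1)^2\le q^7$. This says that $(1-q^{-3})(q-1)^2/q\le2$, whereas the left side is at least $\frac{63}{64}\cdot\frac94>2$ for $q\ge4$.
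\end{proof}

\end{document}
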